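\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\pr}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\set}[1]{\left\lbrace #1 \right\rbrace}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Power sums of random sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given i.i.d.\ random variables $Y_1,\dots,Y_n$ with finitely many integer values, we ask how many of the power sums $\sum_i i^j Y_i$, $j=0,1,\dots$, are needed to identify the sequence. The box principle of Bloch and P\'olya shows that at least $c\sqrt{n/\log n}$ are necessary, and a theorem of Borwein, Erd\'elyi and K\'os shows that $C\sqrt n$ are sufficient. We prove that $C\sqrt{n/\log n}\,(\log\log n)^2$ power sums suffice with high probability, so that the box principle gives the correct power of the logarithm. Moreover, only $e^{o(n)}$ polynomials of degree $n$ with coefficients $0,\pm1$ vanish to this order at $1$. The proofs rest on a lower bound for the determinant of every lattice of integer polynomials divisible by $(z-1)^m$.
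\end{abstract}

\section{Introduction}
For a vector $y=(y_1,\dots,y_n)\in\Z^n$, consider the power sums $M_j(y):=\sum_{i=1}^n i^j y_i$, $j\ge0$. Let $Y_1,Y_2,\dots$ be i.i.d.\ random variables whose law has a finite support $\cA\subseteq\Z$ with at least two elements, and put $Y:=(Y_1,\dots,Y_n)$. We call $y\in\cA^n$ \emph{$m$-determined} if no other element of $\cA^n$ has the same power sums $M_0,\dots,M_{m-1}$. This paper is concerned with the two probabilities
\begin{align*}
 u_n(m)&:=\pr{Y\text{ is $m$-determined}},\\
 q_n(m)&:=\max_{v\in\Z^m}\pr{(M_0(Y),\dots,M_{m-1}(Y))=v},
\end{align*}
where $m$ is allowed to grow with $n$. If $\cA=\set{0,1}$, then $1-u_n(m)$ is the probability that a random subset of $\set{1,\dots,n}$ is one side of a nontrivial solution of the Prouhet--Tarry--Escott equations of degree $m-1$. In general, the first $m$ power sums carry the same information as the values at time $n$ of the random walk with steps $Y_i$ and of its first $m-1$ iterated partial sums. Thus $u_n(m)$ is also the probability that these values reveal the whole path.

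Two vectors have the same first $m$ power sums exactly when their difference is the coefficient vector of a multiple of $(z-1)^m$. How large $m$ can be for a nonzero multiple of degree less than $n$ with coefficients $0,\pm1$ is an old open problem. The box principle, as in \citet{bloch-polya:1932}, produces such polynomials for $m\le c\sqrt{n/\log n}$. It shows in fact that almost no sequence is $m$-determined in this range. In the other direction, \citet{bek:1999} proved that $m\le\frac{16}{7}\sqrt n+4$, so that $C\sqrt n$ power sums determine every subset of $\set{1,\dots,n}$. Their proof is analytic. It applies to all real polynomials with constant term $1$ and coefficients in $[-1,1]$, and for these the order $\sqrt n$ is attained. The question of closing the gap for integer coefficients is raised in \citet{borwein-erdelyi:1996}. See \citet{borwein-mossinghoff:2000} for computations, and \citet{bombieri-vaaler:1987} and \citet{amoroso:1995} for larger heights.

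Sequences with vanishing power sums are also studied as spectral-null codes. For $\cA=\set{-1,1}$, \citet{rsv:1994} show that the redundancy of such a code is at least $(m-1)\log_2(n/m)$, and \citet{freiman-litsyn:1999} find the asymptotic number of codewords for fixed $m$.

To our knowledge, the factor $\sqrt{\log n}$ between the two classical bounds has so far been present for random sequences as well. Here we remove it, up to a factor $(\log\log n)^2$, for a random sequence and for the problem of counting multiples of $(z-1)^m$ of bounded height. Whether a single exceptional polynomial with coefficients $0,\pm1$ can vanish to order $c\sqrt n$ remains open, see Remark~\ref{rem:worst}.

We use the following notation. The letters $p$ and $q$ in sums and products run over primes, $\varphi$ is Euler's function and $\Phi_d$ is the $d$-th cyclotomic polynomial. The height of a polynomial $P$ is the largest modulus of its coefficients, and $\norm{P}$ is the Euclidean norm of its coefficient vector. We abbreviate
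\[
 L:=\log n,\qquad \ell:=\log\log n .
\]
The positive constants $c,C$ may change from line to line. They are absolute in Sections~\ref{sec:lattices} and \ref{sec:det}. Elsewhere they may depend on the law of $Y_1$ unless we say otherwise.

The results are stated in the next subsection. Section~\ref{sec:lattices} collects the facts about lattices, cyclotomic polynomials and primes that we need. The main work is done in Section~\ref{sec:det}, where we bound the determinants of lattices of multiples of $(z-1)^m$ from below. We apply this bound to $u_n(m)$ in Section~\ref{sec:unique} and to $q_n(m)$ in Section~\ref{sec:conc}.

\subsection{Main results}
Let $K$ be the absolute constant fixed in Section~\ref{sec:unique}, and set
\[
 m_*(n):=K\sqrt{\frac{n}{\log n}}\,(\log\log n)^2 .
\]
Our first theorem locates the transition of $u_n(m)$ from $0$ to $1$. Its first part is the box principle, which we include for comparison.

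\begin{thm}\label{thm:threshold}
There is $c>0$ such that the following holds for all sufficiently large $n$.
\begin{enumerate}
 \item If $m\le c\sqrt{n/\log n}$, then $u_n(m)\le e^{-cn}$.
 \item If $m\ge m_*(n)$, then $u_n(m)\ge1-e^{-cm}$.
\end{enumerate}
\end{thm}

There is also a deterministic statement. If $m=o(\sqrt{n/\log n})$, the box principle yields at least $2^{n-o(n)}$ multiples of $(z-1)^m$ of height one and degree less than $n$. At $m_*(n)$, their number is already subexponential.

\begin{thm}\label{thm:count}
There are absolute constants $c,n_0>0$ with the following property. Let $n\ge n_0$, $m_*(n)\le m\le\sqrt n$ and $H\ge1$. The number of integer polynomials of degree less than $n$ and height at most $H$ that are divisible by $(z-1)^m$ is at most $\frac32\exp(\eta H^2n)$, where
\[
 \eta:=\exp\left(-\frac{c\,m^2\log n}{n\,(\log\log n)^3}\right)\le\frac1{\log n}.
\]
\end{thm}

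In particular, \emph{every} subset of $\set{1,\dots,n}$ shares its first $\lceil m_*(n)\rceil$ power sums with at most $\frac32e^{n/\log n}$ subsets. Likewise, spectral-null codes of this order over a fixed integer alphabet have rate tending to zero.

Finally, we determine $\log q_n(m)$ up to a power of $\log\log m$, uniformly in $n$. We write $\log_+x:=\max\set{\log x,0}$.

\begin{thm}\label{thm:conc}
There are $c,C,m_0>0$ such that for all $m\ge m_0$ and $n\ge2$,
\[
 c\min\set{n,\ m^2\log_+\frac n{m^2}+\frac{m^2\log m}{(\log\log m)^4}}
 \le-\log q_n(m)\le C\min\set{n,\ m^2\log n}.
\]
\end{thm}

The term $m^2\log_+(n/m^2)$ comes from the method of \citet{bek:1999}. The second term supplies the logarithm that this method misses when $n=m^{2+o(1)}$.

All three theorems are consequences of Theorem~\ref{thm:slope} below, which states that the multiples of $(z-1)^m$ contain no dense sublattice of any rank. The reason is the following. The elements of a densest sublattice are forced to have common zeros at many roots of unity besides $1$. The normalized multiplicities of these zeros form an almost superharmonic function on a graph of squarefree integers, and so they cannot decay quickly. Jensen's formula then shows that so many multiple zeros are incompatible with a small determinant.

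\section{Lattices of polynomials}\label{sec:lattices}
We identify $v\in\R^n$ with the polynomial $\sum_{i=1}^nv_iz^{i-1}$ and put
\[
 \Lambda_{n,m}:=\set{P\in\Z[z]:\deg P<n,\ (z-1)^m\text{ divides }P}.
\]
The $j$-th derivative of $v$ at $1$ equals $\sum_i(i-1)\cdots(i-j)\,v_i$. Therefore $v\in\Z^n$ belongs to $\Lambda_{n,m}$ if and only if $M_0(v)=\dots=M_{m-1}(v)=0$.

A sublattice of a lattice is any subgroup. The determinant $\det\Lambda$ is the square root of the Gram determinant of a basis of $\Lambda$, and $\det\set0:=1$. The \emph{slope} of a nonzero lattice is
\[
 s(\Lambda):=\frac{\log\det\Lambda}{\rk\Lambda},
\]
cf.\ \citet{stuhler:1976} and \citet{grayson:1984}. If $\Lambda\subseteq\Z^n$, then $(\det\Lambda)^2$ is a positive integer. Hence every nonzero lattice in $\Z^n$ has a nonzero sublattice of minimal slope. Such a sublattice has short vectors in all of its quotients:

\begin{lemma}\label{lem:quotient}
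Let $\Lambda\subseteq\Z^n$ be a lattice of slope $s$, none of whose nonzero sublattices has smaller slope. Let $V\subseteq\R^n$ be a linear subspace that does not contain $\Lambda$, and let $r:=\rk\Lambda-\rk(\Lambda\cap V)$. Then there are $P_0\in\Lambda\setminus V$ and $P\in\R^n$ such that
\[
 P-P_0\in\mathrm{span}_{\R}(\Lambda\cap V),\qquad \norm P\le\sqrt r\,e^s .
\]
\end{lemma}
\begin{proof}
Put $\Lambda':=\Lambda\cap V$ and $W:=\mathrm{span}_\R\Lambda'$. Since $\Lambda\cap W=\Lambda'$, the orthogonal projection of $\Lambda$ onto $W^\perp$ is a lattice of rank $r\ge1$ and determinant $\det\Lambda/\det\Lambda'$. By assumption $\det\Lambda'\ge e^{s\rk\Lambda'}$, so this determinant is at most $e^{sr}$. By Minkowski's theorem, the projected lattice contains a nonzero vector $P$ with $\norm P\le\sqrt r\,e^s$. Any preimage $P_0\in\Lambda$ of $P$ lies outside $\Lambda'$, and hence outside $V$.
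\end{proof}

To pass from determinants to numbers of lattice points, we use the reverse Minkowski theorem. It was conjectured by Dadush and is Theorem~1.2 of \citet{regev-sd:2024}.

\begin{thm}\label{thm:rsd}
Let $\Lambda$ be a lattice of rank $r$ in a Euclidean space such that $\det\Lambda'\ge1$ for all sublattices $\Lambda'\subseteq\Lambda$. Then
\[
 \sum_{v\in\Lambda}\exp\left(-\pi t^2\norm v^2\right)\le\frac32,\qquad t:=10(\log r+2).
\]
\end{thm}

Next, let $\zeta$ run over the primitive $d$-th roots of unity. The discriminant of $\Phi_d$ is given by
\begin{equation}\label{eq:disc}
 \sum_\zeta\log\abs{\Phi_d'(\zeta)}=\varphi(d)\Big(\log d-\sum_{p\mid d}\frac{\log p}{p-1}\Big),
\end{equation}
see Proposition~2.7 of \citet{washington:1997}. For $d'\ne d$, the resultant $\mathrm{Res}(\Phi_d,\Phi_{d'})=\prod_\zeta\Phi_{d'}(\zeta)$ is a nonzero integer whose modulus is symmetric in $d$ and $d'$. For every prime $p$,
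\begin{equation}\label{eq:res}
 \abs{\mathrm{Res}(\Phi_d,\Phi_{dp})}=p^{\varphi(d)},
\end{equation}
see \citet{apostol:1970}. We also need the estimates of Mertens,
\begin{equation}\label{eq:mertens}
\begin{gathered}
 \sum_{p\le x}\frac{\log p}p=\log x+O(1),\qquad \sum_{p\le x}\frac1p=\log\log x+O(1),\\
 \frac c{\log x}\le\prod_{p\le x}\Big(1-\frac1p\Big)\le\frac C{\log x}.
\end{gathered}
\end{equation}
The first holds for $x\ge1$ and the others for $x\ge2$, see Chapter~22 of \citet{hardy-wright:2008}.

\section{Determinant bounds}\label{sec:det}
The purpose of this section is to prove the following result.

\begin{thm}\label{thm:slope}
There are absolute constants $c_0\in(0,1]$ and $n_0$ such that for $n\ge n_0$ and $\sqrt n/\log n\le m\le\sqrt n$, every nonzero sublattice $\Lambda\subseteq\Lambda_{n,m}$ satisfies
\[
 s(\Lambda)\ge\frac{c_0\,m^2\log n}{n\,(\log\log n)^3}.
\]
\end{thm}

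\begin{remark}
The content of the theorem lies in the large ranks. A lower bound $\lambda$ for the norms of the nonzero vectors of $\Lambda_{n,m}$ only gives $s(\Lambda)\ge\log\lambda-\frac12\log\rk\Lambda$ by Minkowski's theorem. We will need Theorem~\ref{thm:slope} when its right-hand side is of order $\log\log n$, so a loss of order $\log n$ cannot be afforded.
\end{remark}

Throughout the section, $n$ is large and $\sqrt n/L\le m\le\sqrt n$. We fix a nonzero sublattice $\Lambda\subseteq\Lambda_{n,m}$ of minimal slope $s$. It is enough to prove the theorem for this lattice. If $s>L$ there is nothing to show, so we assume that
\[
 s\le L .
\]
For $d\ge1$, let $k_d$ be the largest integer such that $\Phi_d^{k_d}$ divides every element of $\Lambda$. Then $k_1\ge m$, and only finitely many $k_d$ are nonzero.

\subsection{Common cyclotomic factors}
A small integer polynomial with a zero of high order at $1$ must vanish at other roots of unity, because a nonzero value would have too large a norm. This argument is used by \citet{boyd:1997} and \citet{borwein-mossinghoff:2000}. By Lemma~\ref{lem:quotient}, it applies to the common zeros of the whole lattice $\Lambda$. We let all roots of unity act on each other. Expressions of the form $x\log(a/x)$ are read as $0$ for $x=0$.

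\begin{lemma}\label{lem:forced}
For every squarefree $d\ge2$,
\[
 \sum_{p\mid d}k_{d/p}\frac{\log p}{p-1}+\sum_{p\nmid d}k_{dp}\log p
 \le k_d\log\frac{en}{dk_d}+k_d\sum_{p\mid d}\frac{\log p}{p-1}+2L .
\]
\end{lemma}
\begin{proof}
Write $k:=k_d$. Let $V\subseteq\R^n$ be the space of real multiples of $\Phi_d^{k+1}$. It does not contain $\Lambda$, so we can take $P_0$ and $P$ as in Lemma~\ref{lem:quotient}. Since cyclotomic polynomials are monic and pairwise coprime, we have $P_0=U\prod_{d'}\Phi_{d'}^{k_{d'}}$ with $U\in\Z[z]$. As $P_0\notin V$, the polynomial $U$ is not divisible by $\Phi_d$.

Let $\zeta$ be a primitive $d$-th root of unity. Since $P-P_0\in V$,
\begin{equation}\label{eq:taylor}
 \frac{P^{(k)}(\zeta)}{k!}=\frac{P_0^{(k)}(\zeta)}{k!}=U(\zeta)\,\Phi_d'(\zeta)^k\prod_{d'\ne d}\Phi_{d'}(\zeta)^{k_{d'}} .
\end{equation}
The sum of the moduli of the coefficients of $P$ is at most $\sqrt n\,\norm P\le ne^s\le e^{2L}$. So the logarithm of the modulus of \eqref{eq:taylor} is at most
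\[
 \log\binom nk+2L\le k\log\frac{en}k+2L .
\]
Now average this logarithm over the $\varphi(d)$ choices of $\zeta$, using the right-hand side of \eqref{eq:taylor}. The contribution of $U$ is nonnegative, because $\prod_\zeta U(\zeta)$ is a nonzero integer. For the same reason, the contribution of each $d'\neq d$ is nonnegative. By \eqref{eq:res}, it equals $k_{dp}\log p$ for $d'=dp$, and $k_{d/p}(\log p)/(p-1)$ for $d'=d/p$. Evaluating the contribution of $\Phi_d'$ by \eqref{eq:disc} gives the claim.
\end{proof}

Let us rewrite this inequality in terms of a weighted graph. Put
\[
 R:=\frac{\sqrt n}{L^2},\qquad
 \cD:=\set{d\le R: d\text{ is squarefree and has no prime factor }p\le L}.
\]
Note that $1\in\cD$ and that $\cD$ is closed under taking divisors. The assumptions on $m$ give
\begin{equation}\label{eq:R}
 R\le\frac mL,\qquad L^2\le\frac n{mR}\le L^3 .
\end{equation}
For $d\in\cD$ we have
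\begin{equation}\label{eq:rough}
 \log\frac d{\varphi(d)}\le\sum_{p\mid d}\frac1{p-1}\le\sum_{p\mid d}\frac{\log p}{p-1}\le\frac{\log d}{L-1}\le1,
\end{equation}
and \eqref{eq:mertens} shows that
\begin{equation}\label{eq:mass}
 \sum_{d\in\cD}\frac1{\varphi(d)}\le\prod_{L<p\le R}\Big(1-\frac1p\Big)^{-1}\le\frac{CL}\ell .
\end{equation}
We join $d$ and $dp$ by an edge whenever both lie in $\cD$, and give this edge the weight
\[
 w(d,dp)=w(dp,d):=\frac{\log p}{\varphi(dp)} .
\]
We write $d\sim d'$ for adjacent vertices. The downward steps of the associated random walk are those of the von Mangoldt chain of \citet{alexeev:2026}. For $F:\cD\to\R$, define the energy
\[
 \cE(F):=\sum_{\set{d,d'}:\,d\sim d'}w(d,d')\,\big(F(d)-F(d')\big)^2 .
\]
Finally, we normalize and truncate the multiplicities:
\[
 x_d:=\frac{\varphi(d)k_d}m,\qquad f(d):=\min\set{x_d,1},\qquad d\in\cD .
\]
Since $k_1\ge m$, we have $f(1)=1$.

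\begin{prop}\label{prop:energy}
It holds that
\[
 \cE(f)\le6\ell\sum_{d\in\cD}\frac{f(d)}{\varphi(d)}+C .
\]
\end{prop}
\begin{proof}
Let $d\in\cD\setminus\set1$. By the definition of the weights,
\[
 m\sum_{d'\sim d}w(d,d')x_{d'}=\sum_{p\mid d}k_{d/p}\frac{\log p}{p-1}+\sum_{p:\,dp\in\cD}k_{dp}\log p .
\]
We bound the right-hand side by Lemma~\ref{lem:forced}. In doing so, we use \eqref{eq:rough}, the inequality $dk_d\ge mx_d$, and the estimate
\[
 x\log\frac1x=x\ell+x\log\frac1{xL}\le x\ell+\frac1L,\qquad x\ge0 .
\]
This gives
\begin{equation}\label{eq:neighbours}
 \sum_{d'\sim d}w(d,d')x_{d'}\le\frac{x_d\big(\log(n/m)+\ell+2\big)+1/L}{\varphi(d)}+\frac{2L}m .
\end{equation}
On the other hand, \eqref{eq:mertens} and \eqref{eq:rough} imply that
\begin{align}
 \varphi(d)\sum_{d'\sim d}w(d,d')
 &\ge\log d+\sum_{p\le R/d}\frac{\log p}p-\sum_{p\le L}\frac{\log p}p-\sum_{p\mid d}\frac{\log p}p\notag\\
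 &\ge\log R-\ell-C.\label{eq:degree}
\end{align}
The leading terms of \eqref{eq:neighbours} and \eqref{eq:degree} almost cancel, since $\log(n/m)-\log R\le3\ell$ by \eqref{eq:R}. For large $n$ we obtain
\begin{equation}\label{eq:superharmonic}
 \sum_{d'\sim d}w(d,d')(x_{d'}-x_d)\le\frac{6\ell x_d+1/L}{\varphi(d)}+\frac{2L}m .
\end{equation}

Multiply \eqref{eq:superharmonic} by $1-f(d)\in[0,1]$ and sum over $d\in\cD$. The vertex $d=1$ may be included because $1-f(1)=0$. Grouping the terms on the left by edges, we get
\[
 \sum_{\set{d,d'}:\,d\sim d'}w(d,d')(x_{d'}-x_d)\big(f(d')-f(d)\big).
\]
This is at least $\cE(f)$, as the map $x\mapsto\min\set{x,1}$ is nondecreasing and $1$-Lipschitz. On the right, we use $x_d(1-f(d))\le f(d)$. The two remaining terms contribute at most
\[
 \frac1L\sum_{d\in\cD}\frac1{\varphi(d)}+\frac{2LR}m\le C
\]
by \eqref{eq:mass} and \eqref{eq:R}.
\end{proof}

\subsection{A lower bound for the multiplicities}
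We now show that a function on $\cD$ cannot drop from the value $1$ at the vertex $1$ to small values without spending much energy. The proof is an instance of the method of random paths for electrical networks, see Chapter~2 of \citet{lyons-peres:2016}.

\begin{lemma}\label{lem:paths}
Every function $F:\cD\to[0,1]$ with $F(1)=1$ satisfies
\[
 \cE(F)+\sum_{d\in\cD}\frac{F(d)}{\varphi(d)}\ge\frac{cL}\ell .
\]
\end{lemma}
\begin{proof}
In this proof, $p$ and $q$ run over the primes in $(L,\sqrt R]$. Let $\xi_p\in\set{0,1}$ be independent random variables with $\pr{\xi_p=1}=1/p$, and set
\[
 Z:=\prod_qq^{\xi_q},\qquad Z_p:=\prod_{q>p}q^{\xi_q}.
\]
By \eqref{eq:mertens}, $\E{\log Z}\le\frac12\log R+C$. Markov's inequality gives $\pr{Z\le R}\ge1/3$ for large $n$. Moreover, $\log R\ge L/3$. So \eqref{eq:mertens} shows, for all possible values $d$ of $Z$ and of $Z_p$ respectively, that
\begin{align}
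 \pr{Z=d}&=\frac1{\varphi(d)}\prod_q\Big(1-\frac1q\Big)\le\frac{C\ell}{L\,\varphi(d)},\label{eq:endpoint}\\
 \pr{Z_p=d,\ \xi_p=1}&=\frac1{\varphi(dp)}\prod_{q\ge p}\Big(1-\frac1q\Big)\le\frac CL\cdot\frac{\log p}{\varphi(dp)}.\label{eq:edge}
\end{align}

Let $\Delta_p:=\abs{F(pZ_p)-F(Z_p)}$ if $\xi_p=1$ and $pZ_p\le R$, and let $\Delta_p:=0$ otherwise. If $Z\le R$, multiplying the prime factors of $Z$ in decreasing order gives a path from $1$ to $Z$ in $\cD$. On this event we therefore have $1\le F(Z)+\sum_p\Delta_p$. Each edge of $\cD$ corresponds to at most one pair $(d,p)$ in \eqref{eq:edge}, so $\sum_p\E{\Delta_p^2}\le C\cE(F)/L$. Since $\Delta_p=\xi_p\Delta_p$, the Cauchy--Schwarz inequality and \eqref{eq:mertens} yield
\[
 \sum_p\E{\Delta_p}\le\Big(\sum_p\frac1p\Big)^{1/2}\Big(\sum_p\E{\Delta_p^2}\Big)^{1/2}\le C\Big(\frac\ell L\,\cE(F)\Big)^{1/2}.
\]
Together with \eqref{eq:endpoint}, this shows that
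\[
 \frac13\le\pr{Z\le R}\le\frac{C\ell}L\sum_{d\in\cD}\frac{F(d)}{\varphi(d)}+C\Big(\frac\ell L\,\cE(F)\Big)^{1/2}.
\]
One of the last two terms is at least $1/6$, and the lemma follows.
\end{proof}

\begin{cor}\label{cor:mult}
It holds that
\[
 \Sigma:=\sum_{d\in\cD}\frac{f(d)^2}{\varphi(d)}\ge\frac{cL}{\ell^3}.
\]
\end{cor}
\begin{proof}
Put $A:=\sum_{d\in\cD}f(d)/\varphi(d)$. Proposition~\ref{prop:energy} and Lemma~\ref{lem:paths} give $(6\ell+1)A+C\ge cL/\ell$. Hence $A\ge cL/\ell^2$ for large $n$. By the Cauchy--Schwarz inequality and \eqref{eq:mass}, $A^2\le C\Sigma L/\ell$.
\end{proof}

\subsection{Small values on the unit circle}
A zero of order $k$ on the unit circle makes a polynomial of degree $n$ smaller by a factor $e^{-k}$ on an arc of length about $k/n$. Comparing this with Jensen's formula is a classical way to bound multiplicities, cf.\ \citet{bombieri-vaaler:1987}. We do so at all roots of unity with order in $\cD$ simultaneously.

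\begin{proof}[Proof of Theorem~\ref{thm:slope}]
Let $\nu$ be the largest degree of an element of $\Lambda$. Apply Lemma~\ref{lem:quotient} to the hyperplane $V$ on which the coefficient of $z^\nu$ vanishes. Here $r=1$. We obtain a real polynomial $P$ of degree $\nu$ with $\norm P\le e^s$ whose leading coefficient is a nonzero integer. It lies in the real span of $\Lambda$, so it is divisible by $\Phi_d^{k_d}$ for all $d$. Put $G(\theta):=P(e^{2\pi i\theta})$ for $\theta\in\R/\Z$. By the formulas of Jensen and Parseval,
\begin{equation}\label{eq:jensen}
 \int_0^1\log\abs{G}\,d\theta\ge0,\qquad\int_0^1\abs G^2\,d\theta\le e^{2s}.
\end{equation}

For $d\in\cD$, let $h_d:=mf(d)/\varphi(d)\le k_d$. For each residue $a$ modulo $d$ that is coprime to $d$, let $I_{a,d}\subseteq\R/\Z$ be the open arc with centre $a/d$ and radius $h_d/(50n)$. By \eqref{eq:rough} and \eqref{eq:R}, this radius is at most $em/(50nd)<1/(2Rd)$. Two different centres $a/d$ and $a'/d'$ are at distance at least
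\[
 \frac1{dd'}\ge\frac1{2Rd}+\frac1{2Rd'},
\]
so the arcs are disjoint. Their union $I$ has measure
\begin{equation}\label{eq:mu}
 \mu=\sum_{d\in\cD}\frac{\varphi(d)h_d}{25n}\le\frac{mR}{25n}\le\frac{m^2}{25nL}.
\end{equation}

Let $\theta\in I_{a,d}$, so that $k:=k_d\ge1$. The function $G$ vanishes to order at least $k$ at $a/d$, and $\abs{G^{(k)}}\le(2\pi n)^k\sqrt n\,e^s$ everywhere. By Taylor's formula, $k!\ge(k/e)^k$ and $2\pi e^2<50$,
\[
 \abs{G(\theta)}\le\Big(\frac{2\pi e\,h_d}{50k}\Big)^k\sqrt n\,e^s\le e^{-k}\sqrt n\,e^s\le e^{-h_d}\sqrt n\,e^s .
\]
Taking logarithms and integrating over $I$, we find that
\[
 \int_I\log\abs G\,d\theta\le\mu\Big(s+\frac L2\Big)-\sum_{d\in\cD}\frac{\varphi(d)h_d^2}{25n}
 =\mu\Big(s+\frac L2\Big)-\frac{m^2\Sigma}{25n}.
\]
Outside $I$ we use $\log\abs G\le s+\frac12(e^{-2s}\abs G^2-1)$. With the second part of \eqref{eq:jensen}, this gives
\[
 \int_{I^c}\log\abs G\,d\theta\le(1-\mu)s+\frac\mu2 .
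\]
We add the last two estimates and use the first part of \eqref{eq:jensen} and \eqref{eq:mu}:
\[
 s\ge\frac{m^2\Sigma}{25n}-\frac{\mu(L+1)}2\ge\frac{m^2(\Sigma-1)}{25n}.
\]
The theorem now follows from Corollary~\ref{cor:mult}, since $L/\ell^3\to\infty$.
\end{proof}

\section{Uniqueness}\label{sec:unique}
We fix the constant in the definition of $m_*(n)$ as $K:=\sqrt{2/c_0}$, with $c_0$ from Theorem~\ref{thm:slope}. For large $n$, we have $\sqrt n/L\le m_*(n)\le\sqrt n-1$.

\begin{prop}\label{prop:theta}
Let $n$ exceed a suitable absolute constant, let $m_*(n)\le m\le\sqrt n$, and put $\sigma:=c_0m^2L/(n\ell^3)$ and $\eta:=e^{-\sigma/2}$. Then $\eta\le1/L$ and
\[
 \sum_{v\in\Lambda_{n,m}}\exp\left(-\eta\norm v^2\right)\le\frac32 .
\]
\end{prop}
\begin{proof}
The choice of $K$ gives $\sigma\ge2\ell$, and thus $\eta\le1/L$. By Theorem~\ref{thm:slope}, all sublattices of $e^{-\sigma}\Lambda_{n,m}$ have determinant at least $1$. Since the rank is at most $n$, Theorem~\ref{thm:rsd} gives the asserted bound with $100\pi(L+2)^2e^{-2\sigma}$ in place of $\eta$. This quantity is at most $\eta$ for large $n$, because $e^{3\sigma/2}\ge L^3$.
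\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
A vector of height at most $H$ has $\norm v^2\le H^2n$. It therefore contributes at least $\exp(-\eta H^2n)$ to the sum in Proposition~\ref{prop:theta}. This proves the theorem with $c=c_0/2$.
\end{proof}

The lattices $\Lambda_{n,m}$ decrease as $m$ grows. Applying Proposition~\ref{prop:theta} with $\lceil m_*(n)\rceil$, we see that for large $n$,
\begin{equation}\label{eq:theta}
 \sum_{v\in\Lambda_{n,m}}\exp\left(-\norm v^2/L\right)\le\frac32\qquad\text{for all }m\ge m_*(n).
\end{equation}

From now on, the law of $Y_1$ enters through the three numbers
\begin{gather*}
 b:=\max\cA-\min\cA,\qquad \rho:=\max_{a\in\cA}\pr{Y_1=a},\\
 \delta:=\min\set{\pr{Y_1=\min\cA},\ \pr{Y_1=\max\cA}}.
\end{gather*}
They satisfy $b\ge1$, $\rho<1$ and $\delta>0$. The power sum $M_j$ takes at most $bn^{j+1}+1$ values on $\cA^n$. Hence
\begin{equation}\label{eq:box}
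 \#\set{(M_0(y),\dots,M_{m-1}(y)):y\in\cA^n}\le(2bn)^{m^2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
By \eqref{eq:box}, at most $(2bn)^{m^2}$ sequences are $m$-determined, and each has probability at most $\rho^n$. For $n\ge2b$ it follows that $u_n(m)\le\rho^n\exp(2m^2L)$, which proves part~1.

Now let $m\ge m_*(n)$. If $Y$ is not $m$-determined, then $Y+v\in\cA^n$ for some nonzero $v\in\Lambda_{n,m}$ of height at most $b$. Fix such a vector $v$ and let $\omega$ be the number of its nonzero entries. Any $m$ columns of the Vandermonde matrix $(i^j)_{0\le j<m,\,1\le i\le n}$ are linearly independent, so $\omega>m$. Also $\omega\ge\norm v^2/b^2$.

If $v_i>0$, then $Y_i+v_i\in\cA$ requires $Y_i\ne\max\cA$. If $v_i<0$, it requires $Y_i\ne\min\cA$. By independence,
\[
 \pr{Y+v\in\cA^n}\le e^{-\delta\omega}\le e^{-\delta m/2}\exp\Big(-\frac{\delta\norm v^2}{2b^2}\Big).
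\]
For large $n$ we have $\delta/(2b^2)\ge1/L$. Summing over $v\ne0$ and using \eqref{eq:theta}, we get $1-u_n(m)\le\frac12e^{-\delta m/2}$.
\end{proof}

\begin{remark}\label{rem:worst}
A single polynomial of height one spans a lattice of rank one whose slope may be as large as $\frac12\log n$. Theorem~\ref{thm:slope} does not exclude such a lattice, and so it does not improve the bound of \citet{bek:1999} for individual polynomials. By Theorem~\ref{thm:count}, however, for fixed $\epsilon\in(0,1)$ and large $n$, at most
\[
 \tfrac32\exp\left(n^{1-c\epsilon^2/(\log\log n)^3}\right)
\]
polynomials of height one and degree less than $n$ vanish at $1$ to order at least $\epsilon\sqrt n$.
\end{remark}

\section{Concentration bounds}\label{sec:conc}
If $n$ is much larger than $m^2$, one can bound $q_n(m)$ without any arithmetic. The next lemma adapts the test polynomial argument of \citet{bek:1999} to a geometric progression of indices.

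\begin{lemma}\label{lem:geometric}
If $m\ge2$ and $n\ge m^2$, then $-\log q_n(m)\ge c\,m^2\log(n/m^2)$.
\end{lemma}
\begin{proof}
Let $k:=\lfloor m/2\rfloor$ and $\lambda:=2b/k^2$. Define $i_0:=m^2$ and $i_{t+1}:=\lceil e^\lambda i_t\rceil$, and let $S:=\set{i_t:i_t\le n}$. Since $i_t\ge1/\lambda$, we have $i_{t+1}\le(e^\lambda+\lambda)i_t\le e^{2\lambda}i_t$. Thus $\abs S\ge\log(n/m^2)/(2\lambda)$.

We claim that no nonzero $v\in\Lambda_{n,m}$ of height at most $b$ is supported in $S$. The formula
\[
 g(x):=x\Big(\frac{\sin k\theta}{k\sin\theta}\Big)^4,\qquad x=\cos^2\theta,
\]
defines a polynomial of degree $2k-1<m$ with $g(1)=1$. For $t\ge1$ and $0\le x\le e^{-\lambda t}$, it satisfies
\[
 0\le g(x)\le\frac x{k^4(1-x)^2}\le\frac1{4k^4\sinh^2(\lambda t/2)}\le\frac1{k^4\lambda^2t^2}=\frac1{4b^2t^2}.
\]
Suppose that $v$ is a counterexample to the claim, and let $i_T$ be the largest index in its support. Then $\sum_iv_i\,g(i/i_T)=0$. Since $i_{T-t}/i_T\le e^{-\lambda t}$, this leads to the contradiction
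\[
 1\le\abs{v_{i_T}}\le b\sum_{t\ge1}\frac1{4b^2t^2}<1 .
\]
Consequently, given $(Y_i)_{i\notin S}$, at most one value of $(Y_i)_{i\in S}$ produces prescribed power sums $M_0,\dots,M_{m-1}$. Hence $q_n(m)\le\rho^{\abs S}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Clearly $q_n(m)\ge\rho^n$, and \eqref{eq:box} gives $q_n(m)\ge(2bn)^{-m^2}$. This proves the upper bound for $-\log q_n(m)$.

For the lower bound, suppose first that $n$ is large and $m\ge m_*(n)$. By \eqref{eq:theta}, the lattice $\Lambda_{n,m}$ contains at most $\frac32\exp(b^2n/L)$ vectors of height at most $b$. This also bounds the number of $y\in\cA^n$ with prescribed power sums. So there is $n_1\ge16$, depending only on the law of $Y_1$, such that
\begin{equation}\label{eq:q}
 q_n(m)\le\tfrac32\exp(b^2n/L)\,\rho^n\le\rho^{n/2},\qquad n\ge n_1,\ m\ge m_*(n).
\end{equation}
Now set
\[
 N:=\Big\lfloor\frac{m^2\log m}{K^2(\log\log m)^4}\Big\rfloor .
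\]
As $m\to\infty$, we have $\log N/\log m\to2$, and therefore $m_*(N)^2/m^2\to1/2$. Choose $m_0\ge n_1$ so large that $N\ge m^2$ and $m\ge m_*(N)$ for all $m\ge m_0$.

Let $m\ge m_0$. Since $m_*$ is increasing on $[16,\infty)$, \eqref{eq:q} gives $q_n(m)\le\rho^{n/2}$ for $n_1\le n\le N$. If $n<n_1$, then $m>n$, every sequence is $m$-determined, and $q_n(m)=\rho^n$. This settles the case $n\le N$.

If $n>N$, conditioning on $Y_{N+1},\dots,Y_n$ shows that $q_n(m)\le q_N(m)\le\rho^{N/2}$. Together with Lemma~\ref{lem:geometric}, this yields $-\log q_n(m)\ge c\,\big(N+m^2\log(n/m^2)\big)$, as required.
\end{proof}

\end{document}
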